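\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{counterexample}[theorem]{Counterexample}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}

\title{On the Roots of the Multivariate Finite Free Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
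Leake and Ryder asked how the multivariate additive convolution acts on the roots of real stable polynomials. We locate all of these roots. Along any line with positive direction, the root counting function of the convolution differs from a prediction of free probability by at most the number of variables, whatever the degrees. This follows from a sharp comparison between the contraction of a stable polynomial and a single critical value, which also applies to other stability preservers. As consequences, the multivariate barrier bound holds for all but a bounded number of roots, and the roots of the $d$-matching polynomial of a graph follow the spectrum of the universal cover with an error independent of $d$. We also disprove the multivariate submodularity conjecture of Leake and Ryder.
\end{abstract}

\section*{Introduction}

The additive convolution of two real-rooted polynomials is real-rooted, and free probability is a good guide to where its roots are. Marcus, Spielman, and Srivastava \cite{MSS22} bounded the largest root by the edge of the corresponding free convolution. As the degree grows, the whole root distribution converges to that free convolution \cite{Mar,AP,Fuj}. See \cite{CJ} for recent limit theorems on other differential operators.

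Many uses of the method, beginning with the solution of Kadison-Singer \cite{MSS15}, need real stable polynomials in several variables. Much less is known there. Leake and Ryder \cite{LR} singled out the effect of the multivariate convolution on roots as a central open question, and asked for a framework that would replace separate barrier arguments. They showed that the obvious extension of the univariate bound is false (see also \cite{LRav}), and they conjectured a submodularity property in its place.

In this paper we show that free probability still determines every root, up to an error which depends only on the number $k$ of variables. On any line with positive direction, the number of roots of $p\boxplus^\gamma q$ beyond any point is within $k$ of the free prediction (Theorem \ref{thm:main}). The polynomials need not be determinantal, no regularity is assumed, and the error must grow linearly in $k$. We know of no earlier result of this kind in several variables. On the other hand, the conjectured submodularity fails already for two variables of degree two.

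Our result does not come from applying a univariate theorem $k$ times. The convolution starts from the product $p(x)q(y)$ and contracts each $x_i$ against $y_i$, and after one contraction the polynomial is no longer a product. We therefore study contractions of arbitrary stable polynomials. We prove that the argument of a $k$-fold contraction is within $k\pi$ of the argument of one critical value (Theorem \ref{thm:general}). The heart of the proof is an integral over a sphere, which we cut into circles and show to be positive on each circle by steepest descent.

The critical value is a complex version of the Bethe approximation. For polynomials with nonnegative coefficients, comparisons of \emph{size} with such values are the subject of the capacity method \cite{Gur,AO,SV}. Locating roots requires a comparison of \emph{arguments} instead. Our construction of the critical point by the Earle-Hamilton theorem follows \cite{HRS,BMS}.

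Two limits should be stated. The main theorem says nothing when every variable has degree one, so it gives no new paving bound. We also do not settle the univariate Horn-type conjectures of \cite{LR}.

\section{The Multivariate Convolution}

Let $\HH$ be the open upper half-plane, let $\Rb=\R\cup\{\infty\}$, and let $\Hb=\HH\cup\Rb$. A polynomial is \emph{stable} if it does not vanish when all inputs are in $\HH$. Fix a vector $\gamma$ of $k$ positive integers, with sum $|\gamma|$. We write $\R^\gamma[x]$ for the real polynomials of degree at most $\gamma_i$ in $x_i$, and we call such a polynomial \emph{monic} if the coefficient of $x^\gamma$ is $1$. The additive convolution is:
\[
    (p\boxplus^\gamma q)(z):=\frac1{\gamma!}\sum_{0\le\mu\le\gamma}\partial^\mu p(z)\,\partial^{\gamma-\mu}q(0).
\]
This is the convolution of \cite{LR}, normalized to preserve monic polynomials. As there, $\Phi_p^i:=\partial_ip/p$ is the potential, and $\Ab(p)$ is the set of $a\in\R^k$ such that $p$ has no zero in $a+\R_{++}^k$.

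\subsection{Interior Roots and the Main Result}

The free prediction is obtained by matching the potentials of $p$ and $q$ at complex points.

\begin{proposition}\label{prop:free}
Let $p,q\in\R^\gamma[x]$ be monic and stable. For each $z\in\HH^k$ there are unique $\omega(z),\omega'(z)\in\HH^k$ such that:
\begin{equation}\label{eq:sub}
    \Phi_p^i(\omega)=\Phi_q^i(\omega')=\frac{\gamma_i}{\omega_i+\omega_i'-z_i}\qquad(1\le i\le k).
\end{equation}
For each $v\in\R^k$ and $e\in\R_{++}^k$ there is a positive measure $\nu_{v,e}$ on $\R$, of mass $|\gamma|$, such that:
\[
    \int\frac{d\nu_{v,e}(s)}{t-s}=\sum_{i=1}^k e_i\,\Phi_p^i\big(\omega(v+te)\big)\qquad(t\in\HH).
\]
\end{proposition}

For $k=1$, the equations \eqref{eq:sub} are the subordination equations of the free additive convolution. We can now state our main result. Roots are always counted with multiplicity.

\begin{theorem}\label{thm:main}
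Let $p,q\in\R^\gamma[x_1,\dots,x_k]$ be monic and stable. For all $v\in\R^k$, $e\in\R_{++}^k$ and $s\in\R$ we have:
\[
    \Big|\,\#\{t>s:(p\boxplus^\gamma q)(v+te)=0\}-\nu_{v,e}\big((s,\infty)\big)\Big|\le k.
\]
\end{theorem}

There are $|\gamma|$ roots on the line, and the error does not depend on $\gamma$. The bound is optimal up to a factor of two. Indeed, take $p=q=\prod_i(x_i^2-1)$, $v=0$ and $e=(1,\dots,1)$. The convolution restricts to $(t^2-2)^k$, while $\nu_{v,e}$ is a multiple of the arcsine law and has no atoms.

We prove Proposition \ref{prop:free} and Theorem \ref{thm:main} in \S\ref{sect:proof}, as consequences of the following more general result.

\subsection{Contractions and Stability Preservers}

\begin{definition}
Let $f(x,y)$ be a complex polynomial of degree at most $\gamma_i$ in each of $x_i$ and $y_i$. Its \emph{contraction} $\cC f$ and its associated rational function $E_f$ are:
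\[
    \cC f:=\sum_{0\le\mu\le\gamma}\binom\gamma\mu^{-1}[x^\mu y^{\gamma-\mu}]f,\qquad E_f:=\frac{f(x,y)}{(x+y)^\gamma}.
\]
We call $f$ \emph{strictly stable} if it has no zero in $\Hb^{2k}$. Here setting $x_i=\infty$ means taking the coefficient of $x_i^{\gamma_i}$, and likewise for $y_i$.
\end{definition}

\begin{proposition}\label{prop:basic}
Contraction has the following properties. The last two apply to each pair of variables separately, and we state them for one pair of degree $n$.
\begin{enumerate}
    \item (Convolution) $(p\boxplus^\gamma q)(z)=\cC\big[p(x+z/2)\,q(y+z/2)\big]$.
    \item (M\"obius invariance) For a M\"obius map $g$, we have $E_f(g(x),-g(-y))=E_{f^g}(x,y)$ for a polynomial $f^g$ with the same degree bounds, and $\cC f^g=\cC f$.
    \item (Second chart) Write $f(x,y)=y^nF(x,w)$ with $w=-1/y$. Then $E_f=F(x,w)/(1-xw)^n$, and with $dA$ denoting area:
    \begin{equation}\label{eq:sphere}
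        \cC f=\sum_{j=0}^n(-1)^j\binom nj^{-1}[x^jw^j]F=\frac{n+1}{\pi}\int_\C\frac{F(x,-\bar x)}{(1+|x|^2)^{n+2}}\,dA(x).
    \end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
The products $(x+a)^\gamma(y+b)^\gamma$ span, and their contractions are $(a+b)^\gamma$. This gives (1), and (2) for translations. For dilations and for $g(x)=-1/x$, (2) is immediate on monomials. Part (3) is the beta integral.
\end{proof}

\begin{theorem}\label{thm:general}
Let $f$ be strictly stable. Then $E_f$ has exactly one critical point in $\HH^{2k}$. If $\cB f$ denotes the critical value, then:
\[
    \cC f=e^{\Theta(f)}\,\cB f\qquad\text{with}\qquad|\im\Theta(f)|<k\pi.
\]
The function $\Theta$ is continuous, is unchanged when $f$ is multiplied by a nonzero constant, and vanishes on $(x+a)^\gamma(y+b)^\gamma$ for $a,b\in\HH^k$.
\end{theorem}

Every linear operator is a contraction. If $T$ has symbol $G_T(z,y):=T[(x+y)^\gamma](z)$, then $T(p)(z)=\cC[p(x)G_T(z,y)]$. By the theorem of Borcea and Br\"and\'en \cite{BB}, a complex linear operator of rank greater than one preserves stability exactly when $G_T$ is stable. So Theorem \ref{thm:general} gives the argument of $T(p)(z)$ to within $k\pi$ for all such operators, provided $p$ and $G_T(z,\cdot)$ are strictly stable. Strictness can be arranged by an arbitrarily small M\"obius change of each variable.

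We will also use the theorem on discs. For $\eta>0$, the map $g(x)=(x-i\eta)/(1-i\eta x)$ takes $\Hb$ onto the closed disc $D_\eta$ with diameter $[-i\eta,i/\eta]$. In the second chart it acts by $(x,w)\mapsto(g(x),g(w))$. Hence the theorem holds for $F$ with no zero in $D_\eta^{2k}$, with the critical point taken in the interior of $D_\eta^{2k}$, and $\Theta=0$ for constant $F$.

This shows that the constant $k\pi$ is sharp. For $\eta=1$, $|c|<1$ and $F=(1-cxw)^n$, we have $\cB f=1$ and $\cC f=1+c+\dots+c^n$. The argument of this sum comes arbitrarily close to $n\pi/(n+1)$, and we can take a product of $k$ such examples.

Finally, we record how arguments count roots. Let $G_\mu(t):=\int(t-s)^{-1}d\mu(s)$.

\begin{lemma}\label{lem:count}
Let $\mu,\nu$ be positive measures on $\R$ with the same finite mass. Suppose that on each half-plane $\im t>\delta>0$ there is a holomorphic $\Theta$ with $\Theta'=G_\mu-G_\nu$, $|\im\Theta|<k\pi$, and $\Theta(i\tau)\to0$ as $\tau\to\infty$. Then $|\mu((s,\infty))-\nu((s,\infty))|\le k$ for all $s$.
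\end{lemma}
\begin{proof}
The functions $\im\Theta(t)$ and $\int\arg(t-s)\,d(\mu-\nu)(s)$ have the same gradient and the same limit at $i\infty$, so they agree. If $s_0\in\R$ is not an atom of $\mu$ or $\nu$, the second function tends to $\pi(\mu-\nu)((s_0,\infty))$ as $t\to s_0$. Right continuity handles the atoms.
\end{proof}

\section{Root Bounds and a Counterexample}

\subsection{Random Matrices}

Let $Z(x):=\bigoplus_ix_iI_{\gamma_i}$. Taking normalized traces of the diagonal blocks defines a conditional expectation from $|\gamma|\times|\gamma|$ matrices onto the algebra $\{Z(x)\}\cong\C^k$.

\begin{corollary}
Let $A,B$ be Hermitian of size $|\gamma|$, and let $U$ be Haar distributed in $U(\gamma_1)\times\dots\times U(\gamma_k)$. The root distribution of $\mathbb E\det(t-A-UBU^*)$ is within Kolmogorov distance $k/|\gamma|$ of the spectral distribution of the sum of copies of $A$ and $B$ which are free with amalgamation over $\C^k$.
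\end{corollary}
\begin{proof}
Let $p=\det(Z(x)-A)$ and $q=\det(Z(x)-B)$. The representations $\bigotimes_i\bigwedge^{\mu_i}\C^{\gamma_i}$ are irreducible and inequivalent. So expansion in minors and Schur orthogonality give $\mathbb E\det(Z(z)-A-UBU^*)=(p\boxplus^\gamma q)(z)$.

The $\C^k$-valued Cauchy transform of $A$ is $G_A=(\Phi_p^i/\gamma_i)_i$. For a free sum, \cite[Theorem 2.2]{BMS} provides $\omega,\omega'\in\HH^k$ with $G_{A+B}(z)=G_A(\omega)=G_B(\omega')=(\omega+\omega'-z)^{-1}$. This is \eqref{eq:sub}, so the spectral distribution of the free sum is $\nu_{0,(1,\dots,1)}/|\gamma|$.
\end{proof}

\subsection{The Barrier Bound}

The strong conjecture refuted in \cite[\S3.1]{LR} was an attempt to run the univariate barrier bound in all coordinates at once. The root bound it predicts is correct for all but at most $k$ roots.

\begin{corollary}
Let $p,q\in\R^\gamma[x]$ be monic and stable, and let $a,b$ be interior points of $\Ab(p),\Ab(q)$. Suppose $\Phi_p^i(a)\le\varphi_i$ and $\Phi_q^i(b)\le\varphi_i$ for all $i$, and set $v_i:=a_i+b_i-\gamma_i/\varphi_i$. Then for every $e\in\R_{++}^k$, the polynomial $(p\boxplus^\gamma q)(v+te)$ has at most $k$ positive roots.
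\end{corollary}
\begin{proof}
We show that $\nu_{v,e}((0,\infty))=0$. Let $h_p(\omega):=(\gamma_i/\Phi_p^i(\omega)-\omega_i)_i$. The Taylor coefficients of $p$ at a point above its roots are nonnegative \cite[\S3]{LR}, so $p$ and $\partial_ip$ are positive on $a+\R_+^k$. The coordinates of $h_p$ have nonnegative imaginary part on $\HH^k$ (see \S\ref{sect:finish}), so they are nondecreasing in each variable on $a+\R_+^k$. The same holds for $q$ and $b$.

Put $z=v+te$, start from $(a+te,b+te)$, and iterate:
\[
    (\omega,\omega')\mapsto\big(z+h_q(\omega'),\;z+h_p(\omega)\big).
\]
For $t\in\HH$ the iterates converge to the solution of \eqref{eq:sub}, again by \S\ref{sect:finish}. By hypothesis $v+h_q(b)\ge a$ and $v+h_p(a)\ge b$. So for $t>0$ every iterate satisfies $\omega\ge a+te$ and $\omega'\ge b+te$, and therefore $\omega_i+\omega_i'-z_i>0$.

Thus for each iterate, $\sum_ie_i\gamma_i/(\omega_i+\omega_i'-z_i)$ is a real rational function of $t$ which maps $\HH$ to $-\HH$ and has no pole in $(0,\infty)$. The Nevanlinna measures of these functions converge vaguely to $\nu_{v,e}$, which therefore has no mass in $(0,\infty)$.
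\end{proof}

\subsection{Matching Polynomials}

Let $G$ be a finite connected loopless graph with $k\ge1$ edges. A $d$-cover of $G$ is given by one permutation of $[d]$ for each edge. The \emph{$d$-matching polynomial} $\mathcal M_d$ is the average of the matching polynomials of all $d$-covers. Hall, Puder, and Sawin \cite{HPS} used it to construct Ramanujan coverings. They showed that it is real-rooted, with roots bounded by the spectral radius of the universal cover. We locate the individual roots.

\begin{corollary}
Let $\sigma$ be the sum, over the vertices $u$ of $G$, of the spectral measure of the adjacency operator of the universal cover at a lift of $u$. For all $d$ and $s$ we have:
\[
    \big|\#\{t>s:\mathcal M_d(t)=0\}-d\,\sigma((s,\infty))\big|\le k.
\]
\end{corollary}
\begin{proof}
Give each edge $e=uv$ a pair of variables $(x_{e,u},x_{e,v})$ in the second chart, and let:
\[
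    F_t:=\prod_u\Big(t+\sum_{e\ni u}x_{e,u}\Big)^d.
\]
The coefficients of $F_t$ count choices of disjoint subsets of each fibre, one for each incident edge. A random permutation takes a given $j$-subset to another with probability $\binom dj^{-1}$. So by \eqref{eq:sphere}, the contraction is $\mathcal M_d(t)$.

If $\im t>k\eta$, then $F_t$ has no zero in $D_\eta^{2k}$. The critical point equations are:
\[
    x_{e,v}=-\Big(t+\sum_{e'\ni u,\;e'\ne e}x_{e',u}\Big)^{-1}\qquad(e=uv).
\]
By the Schur complement formula, they are solved by the negated Green functions of the branches of the universal cover. These lie in the disc with diameter $[0,i/\im t]$, which is interior to $D_\eta$. The logarithmic derivative of the critical value is then $d\sum_u(t+\sum_{e\ni u}x_{e,u})^{-1}=d\,G_\sigma(t)$. As $t\to i\infty$, a multiple of $F_t$ tends to $1$, so $\Theta\to0$. Now apply Theorem \ref{thm:general} and Lemma \ref{lem:count}.
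\end{proof}

\subsection{Submodularity Fails in Two Variables}

Leake and Ryder \cite[\S3]{LR} conjectured that all real stable $p,q,r$ satisfy:
\[
    \Ab(p\boxplus^\gamma q\boxplus^\gamma r)+\Ab(r)\supseteq\Ab(p\boxplus^\gamma r)+\Ab(q\boxplus^\gamma r).
\]
For one variable this is their main theorem.

\begin{counterexample}
The inclusion is false for $\gamma=(2,2)$ and:
\[
    p=(x^2-2)y^2,\qquad q=x^2(y^2-2),\qquad r=xy\big((x+2)(y+2)-2\big).
\]
\end{counterexample}
\begin{proof}
All three are stable, since a product of two points of $\HH$ is never positive. Convolution with $p$ is $1-\partial_x^2$, and convolution with $q$ is $1-\partial_y^2$. So:
\[
    p\boxplus^\gamma r=y\big(y(x^2+2x-2)+2(x^2+x-2)\big).
\]
This is positive for $x>1$ and $y>0$, so $(1,0)\in\Ab(p\boxplus^\gamma r)$. By symmetry $(0,1)\in\Ab(q\boxplus^\gamma r)$. Since $\Ab(r)=\R_+^2$, the inclusion would put $(1,1)$ above the roots of:
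\[
    p\boxplus^\gamma q\boxplus^\gamma r=(x^2-2)(y^2-2)+2(x^2-2)y+2x(y^2-2)+2xy.
\]
But this equals $-1$ at $(1,1)$ and is positive at $(2,2)$.
\end{proof}

\section{Proof of the Main Result}\label{sect:proof}

We first construct the critical point. We then prove a positivity statement for real polynomials in one pair of variables, extend it to complex polynomials, and finally treat the $k$ pairs one at a time.

\subsection{The Critical Point}

Call a holomorphic function $\phi$ on $\HH^{2k}$ \emph{admissible} if there is a closed disc $K\subset\HH$ such that
\[
    \partial_{x_i}\phi=\frac{\gamma_i}{x_i+h_{x_i}},\qquad\partial_{y_i}\phi=\frac{\gamma_i}{y_i+h_{y_i}}
\]
for functions $h_{x_i},h_{y_i}$ with values in $K$. The subscripts on $h$ are labels, not derivatives.

\begin{lemma}\label{lem:crit}
Convex combinations of admissible functions are admissible, and so is $\log f$ for strictly stable $f$. If $\phi$ is admissible, then $\phi-\sum_i\gamma_i\log(x_i+y_i)$ has exactly one critical point $P(\phi)\in\HH^{2k}$. It attracts every orbit of the map $M:=(h_y,h_x)$, and the derivative of $M$ there has spectral radius less than $1$.
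\end{lemma}
\begin{proof}
For $x\in\HH$, the set $\{1/(x+h):h\in K\}$ is a disc and hence convex. This gives the first claim, after enlarging $K$. Now let $f$ be strictly stable. By compactness there is a $K$ such that, when all other variables are fixed in $\Hb$, the polynomial has $\gamma_i$ zeros in $x_i$ (or $y_i$), all lying in $-K$. The same convexity shows that $\log f$ is admissible.

The critical point equations are $x_i=h_{y_i}$ and $y_i=h_{x_i}$. The Earle-Hamilton theorem \cite{EH} says that a holomorphic self-map of a bounded domain with relatively compact image is a strict contraction in the Carath\'eodory metric, with a unique fixed point. It applies to $M$, since $\HH^{2k}$ is biholomorphic to a polydisc.
\end{proof}

Let $\beta(\phi)$ be the critical value, so that $\cB f=e^{\beta(\log f)}$. By the implicit function theorem, $P(\phi)$ depends analytically on parameters whenever $\phi$ does. Since it is a critical point, we have:
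\begin{equation}\label{eq:envelope}
    \frac{d}{d\theta}\beta(\phi_\theta)=\frac{\partial\phi_\theta}{\partial\theta}\big(P(\phi_\theta)\big).
\end{equation}

\subsection{A Positive Integral}

\begin{lemma}\label{lem:line}
Let $H$ be a real polynomial of degree at most $2n$ with only real roots. Fix $R>0$ and $\epsilon\ge0$, and let $E(\xi):=H(\xi)/(R^2-\xi^2)^n$. Suppose $E(i\epsilon)=1$ and $E'(i\epsilon)=0$. If $\epsilon=0$, suppose also that $E''(0)\ge0$. Then:
\[
    \int_\R E(iv)\,\frac{|\epsilon^2-v^2|}{(R^2+v^2)^2}\,dv\ge0.
\]
\end{lemma}
\begin{proof}
We may assume $E$ is not constant. Then both $\pm R$ are poles. Indeed, if $R$ were not a pole, then $E$ would be a real-rooted polynomial in $1/(\xi+R)$. Such a polynomial has only real critical points, and its second derivative is negative at any critical point where it is positive. This contradicts the hypotheses. The same argument applies to $-R$.

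On the simply connected set $\Hb\setminus\{\pm R\}$, define:
\[
    \Omega:=\frac{\xi^2+\epsilon^2}{(R^2-\xi^2)^2}\,d\xi,\qquad U_0(\xi):=-\im\int_{i\epsilon}^\xi\Omega,\qquad U(\xi):=-\im\int_{i\epsilon}^\xi E\,\Omega.
\]
Both forms are regular at $\infty$ and real on $\R$. So $U$ is constant on each of the two arcs of $\Rb\setminus\{\pm R\}$. Integrating along the imaginary axis shows that the integral in the lemma equals $2U(0)+2U(\infty)$. It remains to show that $U\ge0$ on both arcs.

Write $dE/E=\Psi\,\Omega$, so that:
\[
    \Psi(\xi)=\frac{(R^2-\xi^2)^2}{\xi^2+\epsilon^2}\cdot\frac{E'(\xi)}{E(\xi)}.
\]
This real rational function has a simple pole with positive residue at each finite zero of $E$. It is regular at $\pm R$, and at $\pm i\epsilon$ if $\epsilon>0$. If $\epsilon=0$, it has at most a simple pole at $0$, with residue $R^4E''(0)\ge0$. At infinity $\Psi=-m\xi+O(1)$, where $m\ge0$ is the order of vanishing of $E$ there. Since $E$ has a zero somewhere on $\Rb$, partial fractions give:
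\[
    \im\Psi<0\quad\text{on }\HH.
\]

Call a path \emph{descending} if it leaves $i\epsilon$ into $\HH$, the function $E$ is real and decreases from $1$ along it, and it stops on reaching $\Rb$. Any initial segment of such a path can be completed by lifting $[0,1]$ through the rational map $E$. It reaches $\Rb$ because all zeros of $E$ are there, and it cannot end at the poles $\pm R$. Along a descending path $dE/E<0$, so $-\im\Omega=-(dE/E)\im(1/\Psi)>0$. Hence $U_0$ and $U$ both increase strictly along it. In particular, $U>0$ on any arc where a descending path ends.

To see where the paths end, let $\Gamma$ be the circular arc from $-R$ to $R$ through $i\epsilon$. Parametrize it by $\xi=R\tanh(u+iu_0)$, where $u\in\R$ and $u_0=\arctan(\epsilon/R)$. Then:
\[
    \Omega=\frac{(R^2+\epsilon^2)\cosh(2u+2iu_0)+\epsilon^2-R^2}{2R^3}\,du,\qquad U_0=-\frac{R^2+\epsilon^2}{4R^3}\sin(2u_0)(\cosh2u-1).
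\]
So $U_0\le0$ on $\Gamma$, and a descending path never returns to $\Gamma$.

Suppose $\epsilon>0$. Since $\Psi(i\epsilon)\ne0$, the critical point $i\epsilon$ is simple, and two descending paths leave it in opposite directions. They are not tangent to $\Gamma$, because $U_0$ is critical at $i\epsilon$ with negative second derivative along $\Gamma$. So they lie on opposite sides of $\Gamma$, and one ends on each arc.

Suppose $\epsilon=0$. Then $\Gamma=(-R,R)$ and $U(0)=0$. We have $E=1+c\xi^r+\cdots$ with $c\ne0$, where either $r\ge3$, or $r=2$ and $c>0$. In both cases there is a descending path. It cannot end on $\Gamma$, so $U(\infty)>0$.
\end{proof}

In the next two statements $k=1$, and we write $n$ for $\gamma_1$.

\begin{lemma}\label{lem:real}
Let $f(x,y)$ be real stable, and let $P=(x_0,y_0)$ be a critical point of $E_f$ with $x_0+y_0\ne0$ and $E_f(P)=1$. Suppose that either $P\in\HH^2$, or $P\in\R^2$ and the Hessian of $E_f$ at $P$ is nonnegative on some vector in $\R_{++}^2$. Then $\cC f\ge0$.
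\end{lemma}
\begin{proof}
We normalize by an automorphism of $\HH$, using Proposition \ref{prop:basic}. In the first case, move $x_0$ and $-\bar y_0$ to $i\epsilon$ and $i/\epsilon$ for some $\epsilon>0$. In the second case, move $x_0$ and $-y_0$ to $0$ and $\infty$, and set $\epsilon=0$. In the second chart, $F(x,w)/(1-xw)^n$ now has a critical point at $(i\epsilon,i\epsilon)$ with value $1$, and $F$ is real stable. If $\epsilon=0$, a further dilation $(x,w)\mapsto(cx,w/c)$ makes the given vector proportional to $(1,1)$.

We cut the integral \eqref{eq:sphere} into circles through the critical point. For real $\theta$ with $|\theta|\epsilon<1$, let:
\[
    g_\theta(\xi):=\frac{\xi+\theta\epsilon^2}{1-\theta\xi}.
\]
This is an automorphism of $\HH$ fixing $i\epsilon$. Substitute $x=g_\theta(\xi)$ and $w=g_{-\theta}(\xi)$. Then:
\[
    1-xw=\frac{(1+\theta^2)(R_\theta^2-\xi^2)}{1-\theta^2\xi^2},\qquad R_\theta^2:=\frac{1+\theta^2\epsilon^4}{1+\theta^2}.
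\]
So $E_\theta(\xi):=F(x,w)/(1-xw)^n$ has the form $H_\theta(\xi)/(R_\theta^2-\xi^2)^n$. The polynomial $H_\theta$ is real, has degree at most $2n$, and has no zero in $\HH$. Also $g_{\pm\theta}'(0)=1$ when $\epsilon=0$. Thus $E_\theta$ satisfies the hypotheses of Lemma \ref{lem:line}.

For $\xi=iv$ we have $w=-\bar x$. The map $(\theta,v)\mapsto x=g_\theta(iv)$ covers almost every point of $\C$ exactly once, since $\theta$ is determined by $\theta/(1-\theta^2\epsilon^2)=\re x/(\epsilon^2-|x|^2)$. Its Jacobian is $|\epsilon^2-v^2|(1+\theta^2\epsilon^2)/(1+\theta^2v^2)^2$. Therefore:
\[
    \cC f=\frac{n+1}\pi\int\frac{1+\theta^2\epsilon^2}{(1+\theta^2)^2}\int_\R E_\theta(iv)\,\frac{|\epsilon^2-v^2|}{(R_\theta^2+v^2)^2}\,dv\,d\theta\ge0.\qedhere
\]
\end{proof}

\subsection{One Pair of Variables}

\begin{proposition}\label{prop:pair}
If $f(x,y)$ is strictly stable, then $\cC f/\cB f\notin(-\infty,0]$.
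\end{proposition}
\begin{proof}
First let $n=1$ and $f=a+bx+cy+dxy$. The map $m(x)=(bx+a)/(dx+c)$ sends $\Hb$ into $\HH$. At the critical point, $dx+c=\cB f$ and $bx+a=x\,\cB f$. So $m(x)=x$ and $|m'(x)|<1$, and the matrix of $m$ has eigenvalues $\cB f$ and $m'(x)\cB f$. Its trace is $\cC f$, so the ratio is $1+m'(x)$.

Now let $n\ge2$. It suffices to exclude negative values. Indeed, the ratio is holomorphic on the open set of strictly stable polynomials, and it vanishes on no open subset. So near a zero it would take negative values.

Let $\bar f$ have the conjugate coefficients, and set $f_\lambda:=f+\lambda\bar f$. When one variable is fixed in $\Rb$, the ratio $\bar f/f$ is a Blaschke product of degree $n$ in the other. By the maximum principle, $|\bar f/f|\le1$ on $\Hb^2$, with equality only on $\Rb^2$. So $f_\lambda$ is strictly stable for $|\lambda|<1$. For $|\lambda|=1$ it is a constant multiple of a real stable polynomial $F$ with two properties:
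\begin{enumerate}
    \item[(a)] all zeros of $F$ in $\Hb^2$ lie in $\Rb^2$;
    \item[(b)] when one variable is fixed in $\Rb$, there are $n$ distinct zeros in $\Rb$ in the other.
\end{enumerate}

The function $\rho(\lambda):=\cC f_\lambda/\cB f_\lambda$ is holomorphic on the unit disc. We claim that every sequence with $|\lambda_j|\to1$ has a subsequence along which $\rho$ converges to a point of $\C\setminus(-\infty,0)$. The claim implies that $\rho$ is bounded. If $\rho$ took a negative value, then by the open mapping theorem the infimum of its real values would be a limit along such a sequence. So the claim shows that $\rho(0)$ is not negative, as required.

To prove the claim, pass to a subsequence so that $\lambda_j\to\lambda$ and the critical points converge to some $P=(x_0,y_0)\in\Hb^2$. By M\"obius invariance, we may assume $P$ is finite. With $F$ as above, the limiting equations at $P$ are:
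\[
    (x+y)\,\partial_xF=nF=(x+y)\,\partial_yF.
\]
If $\partial_xF(P)=0$, then $P$ is a multiple zero in $x$, contradicting (a) and (b). The same holds for $\partial_yF$. So
\[
    h_x=\frac{nF}{\partial_xF}-x,\qquad h_y=\frac{nF}{\partial_yF}-y
\]
are holomorphic near $P$, and there they are limits of the corresponding functions for $f_{\lambda_j}$. By Lemma \ref{lem:crit}, $P$ is a fixed point of $M=(h_y,h_x)$, and $M'(P)$ has spectral radius at most $1$.

Suppose $F(P)=0$. Then $P$ is real by (a), and $M'(P)$ has trace $n(r+1/r)$ for the real number $r=\partial_xF(P)/\partial_yF(P)$. This has absolute value at least $2n>2$, which is impossible. Hence $F(P)\ne0$ and $x_0+y_0\ne0$, and $\rho(\lambda_j)\to\cC F/E_F(P)$.

We next check the hypotheses of Lemma \ref{lem:real}. Suppose $y_0$ is real. Then $h_x(\cdot,y_0)$ is a real rational function with nonnegative imaginary part on $\HH$. It is not constant, since otherwise $F(\cdot,y_0)$ would have an $n$-fold zero. So it maps $\HH$ into $\HH$. As $h_x(P)=y_0$, we conclude that $x_0$ is real and $a:=\partial_xh_x(P)>0$. By symmetry, either $P\in\HH^2$, or $P\in\R^2$ and both $a$ and $b:=\partial_yh_y(P)$ are positive.

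In the second case, differentiate $\partial_x\log E_F=n/(x+h_x)-n/(x+y)$ and its analogue in $y$. This shows that $\partial_yh_x(P)=\partial_xh_y(P)=:c$, and that:
\[
    M'(P)=\begin{pmatrix}c&b\\a&c\end{pmatrix},\qquad\nabla^2\log E_F(P)=\frac{n}{(x_0+y_0)^2}\begin{pmatrix}-a&1-c\\1-c&-b\end{pmatrix}.
\]
The spectral radius bound gives $c+\sqrt{ab}\le1$. So the Hessian is nonnegative on $(\sqrt b,\sqrt a)$.

Finally, suppose the limit $\cC F/E_F(P)$ is negative. Since $\cC F$ is real, so is $E_F(P)$. Lemma \ref{lem:real} applied to $F/E_F(P)$ gives a contradiction. This proves the claim.
\end{proof}

\subsection{All Variables}\label{sect:finish}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Lemma \ref{lem:crit} gives the critical point. Let $f_j$ be the polynomial obtained by contracting the first $j$ pairs, so that $f_0=f$ and $f_k=\cC f$. Each $f_j$ is strictly stable. This follows by induction from Proposition \ref{prop:pair}, after fixing the remaining variables in $\Hb$.

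We compare $\cB f_j$ with $\cB f_{j-1}$, where $\cB f_k$ means $f_k$. Let $\zeta\in\HH^{2(k-j)}$ denote the variables of $f_j$. Let $\psi(\zeta)$ be the critical value of
\[
    \log f_{j-1}(x_j,y_j,\zeta)-\gamma_j\log(x_j+y_j)
\]
in the pair $(x_j,y_j)$ alone. By \eqref{eq:envelope}, the partial derivatives of $\psi$ are values of those of $\log f_{j-1}$. So $\psi$ is admissible, and $P(\psi)$ extends to a critical point of $E_{f_{j-1}}$. By uniqueness, $e^{\beta(\psi)}=\cB f_{j-1}$.

By Proposition \ref{prop:pair}, the principal logarithm $u_j:=\Log(f_je^{-\psi})$ is holomorphic and satisfies $|\im u_j|<\pi$. The function $\psi+u_j$ is a logarithm of $f_j$. Hence $\psi+\theta u_j$ is admissible for $0\le\theta\le1$, and \eqref{eq:envelope} gives:
\[
    \frac{\cB f_j}{\cB f_{j-1}}=\exp\int_0^1u_j\big(P(\psi+\theta u_j)\big)\,d\theta.
\]
Let $\Theta(f)$ be the sum of these $k$ integrals. Then $\cC f=e^{\Theta(f)}\cB f$ and $|\im\Theta(f)|<k\pi$. The integrands depend continuously on $f$ and are unchanged by constant factors. For $f=(x+a)^\gamma(y+b)^\gamma$, the $j$-th pair contributes $(a_j+b_j)^{\gamma_j}$ to both the contraction and the critical value, so every $u_j$ is zero.
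\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free} and Theorem \ref{thm:main}]
For $z\in\HH^k$, let $f_z(x,y):=p(x+z/2)\,q(y+z/2)$. The top coefficient of $p$ or $q$ in any set of variables is a nonzero derivative of a stable polynomial, so it is stable. Hence $f_z$ is strictly stable. With $\omega=x+z/2$ and $\omega'=y+z/2$, its critical point equations are exactly \eqref{eq:sub}. The map $M$ becomes:
\[
    (\omega,\omega')\mapsto\big(z+h_q(\omega'),\;z+h_p(\omega)\big),\qquad h_p(\omega)_i=\frac{\gamma_i}{\Phi_p^i(\omega)}-\omega_i.
\]
The coordinates of $h_p$ and $h_q$ have nonnegative imaginary part on $\HH^k$, by the convexity argument of Lemma \ref{lem:crit} with the closed half-plane in place of $K$. So any solution of \eqref{eq:sub} has $\im\omega,\im\omega'\ge\im z$, and therefore comes from a point $(x,y)\in\HH^{2k}$. Existence, uniqueness, and convergence of the iteration now follow from Lemma \ref{lem:crit}.

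Set $z=v+te$. We have $\cB f_z=p(\omega)q(\omega')/(\omega+\omega'-z)^\gamma$, and this expression is critical in $\omega$ and $\omega'$. So:
\[
    G(t):=\frac d{dt}\log\cB f_z=\sum_i\frac{e_i\gamma_i}{\omega_i+\omega_i'-z_i}.
\]
This function maps $\HH$ to $-\HH$. For $t=i\tau$ and $\tau\to\infty$, we have:
\[
    \tau^{-2|\gamma|}f_z(\tau x,\tau y)\longrightarrow(x+ie/2)^\gamma(y+ie/2)^\gamma.
\]
The limit has critical point $(ie/2,ie/2)$, so $i\tau G(i\tau)\to|\gamma|$. By the Nevanlinna representation, $G$ is the Cauchy transform of a positive measure $\nu_{v,e}$ of mass $|\gamma|$. This proves the proposition.

Positive dilations do not change $e^\Theta$, so by continuity they do not change $\Theta$. The same limit therefore shows that $\Theta(f_z)\to0$ as $\tau\to\infty$. The polynomial $(p\boxplus^\gamma q)(v+te)=\cC f_z$ is real, has degree $|\gamma|$, and has no zero in $\HH$. If $\mu$ is its root counting measure, then $\frac d{dt}\Theta(f_z)=G_\mu-G$. Theorem \ref{thm:general} and Lemma \ref{lem:count} complete the proof.
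\end{proof}

\section*{Conclusion}

Both of the exact multivariate inequalities proposed in \cite{LR} are false. Nevertheless, the subordination equations place every root of the multivariate convolution to within $k$ positions. The same comparison applies to any contraction of a strictly stable polynomial, so a new operator requires only the solution of its critical point equations.

The multiaffine case remains open. There the number of variables equals the number of roots, and a useful bound would have to exploit weak interaction between the variables. Our proof writes the total error as a sum of $k$ explicit terms, one for each variable, and estimating these terms individually is a natural next step.

\end{document}
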